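\documentclass[10pt]{amsart}
\usepackage{amssymb,paralist}

\numberwithin{equation}{section}
\numberwithin{subsection}{section}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\newenvironment{enumerate1}{\begin{enumerate}[\upshape (1)]}{\end{enumerate}}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{example}[subsection]{Example}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand\CC{\mathbb{C}}\newcommand\QQ{\mathbb{Q}}\newcommand\GG{\mathbb{G}}
\newcommand\PP{\mathbb{P}}\newcommand\HH{\mathbb{H}}\renewcommand\AA{\mathbb{A}}
\newcommand\cF{\mathcal{F}}\newcommand\cH{\mathcal{H}}\newcommand\cT{\mathcal{T}}
\newcommand\cX{\mathcal{X}}\newcommand\oh{\mathcal{O}}
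\newcommand\fg{\mathfrak{g}}\newcommand\fs{\mathfrak{s}}\newcommand\ft{\mathfrak{t}}
\newcommand\DB{\underline{\Omega}}
\newcommand\git{/\!\!/}
\newcommand\cdh{\mathrm{cdh}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Negative $K$-theory of rings of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the negative $K$-groups of the ring of invariants of a representation of a complex reductive group of semisimple rank $r$ vanish below degree $-r$, and that this bound is attained for every group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $V$ be a representation of a complex reductive group $G$. The ring $\CC[V]^G$ is seldom regular, but it retains several properties of regular rings. It is Cohen--Macaulay (\cite{HR}), it has rational singularities (\cite{Boutot}), and it is of klt type (\cite{BGLM}).

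A regular noetherian ring has no negative $K$-groups, and neither does the smooth stack $[V/G]$ (\cite[\S5]{HK}). We consider the problem of how much of this vanishing descends to the quotient $V\git G$. The group $K_{-i}(R)$ is a summand of $K_0(R[t_1^{\pm1},\ldots,t_i^{\pm1}])$, so it detects projective modules which are not stably extended from $R$. The group $K_{-1}$ is also the obstruction to idempotent completeness of the singularity category (\cite[\S1.2]{PS}).

When $G$ is a torus, all negative $K$-groups of $\CC[V]^G$ vanish (\cite{Gub}, \cite{CHWWtoric}). The same holds for finite groups, by the description of the Du Bois complexes of finite quotients in \cite{DuBois} and the formula of Corti\~nas, Haesemeyer, Walker and Weibel for graded rings (\cite{CHWWcones}). The $K$-theory of finite quotient singularities is studied further in \cite{Tabuada}, \cite{PS} and \cite{SS}.

For other groups, the vanishing theorems known to us depend on $d=\dim V\git G$. Weibel's conjecture, proved in characteristic zero in \cite{CHSW}, gives $K_{-i}=0$ for $i>d$. For $V\git G$, the formula of \cite{CHWWcones} improves this to $i\ge \max(1,d-1)$. More recently, Popa and Shen (\cite{PopaShen}), Shen (\cite{Shen}), and Burke, Popa and Shen (\cite{BPS}) have related negative $K$-groups to the Hodge theory of singularities, and quotients $V\git G$ appear among the examples in \cite{BPS}. To our knowledge, no bound independent of $V$ was known for general $G$, nor was it known whether a negative $K$-group of $\CC[V]^G$ can be non-zero.

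\subsection{Negative $K$-groups and the semisimple rank}

We determine, for every $G$, exactly which negative degrees can occur. The answer is governed by the \emph{semisimple rank} of $G$, that is, the rank of $[G^\circ,G^\circ]$.

\begin{mainthm}
Let $G$ be a complex reductive group of semisimple rank $r$.
\begin{enumerate1}
\item For every representation $V$ of $G$ and every $i>r$, we have $K_{-i}(\CC[V]^G)=0$.
\item There is a representation $V$ of $G$ such that $K_{-i}(\CC[V]^G)\neq0$ for all $1\le i\le r$.
\end{enumerate1}
In particular, the negative $K$-groups of $\CC[V]^G$ vanish for all $V$ if and only if $G^\circ$ is a torus.
\end{mainthm}

\subsection{Outline of the paper}

Part (1) comes from a local statement about the Du Bois complexes $\DB^p_X$. Suppose $X$ is the good moduli space of a smooth stack whose stabilizers at closed points have semisimple rank at most $r$. We show that
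$$\cH^q(\DB^p_X)=0\qquad\text{for } q>p+r$$
(see Theorem \ref{vanishing}). The passage to $K$-theory is made in Section \ref{excess_section}.

On the stack $[V/G]$, the corresponding groups vanish for $q>p$, because taking invariants is exact. In Section \ref{direct_section}, we express this as a property of the direct image of the constant Hodge module from $[V/G]$ to $V\git G$. The lowest cohomology sheaf of this direct image is the constant sheaf. In Section \ref{tori_section}, we resolve its other cohomology sheaves using quotients by centralizers of tori. An induction on the semisimple rank then completes the proof in Section \ref{vanishing_section}.

Non-vanishing already occurs for classical rings. For the invariants of binary forms of degree $n$, the group $K_{-1}$ is non-zero exactly when $n$ is even and at least $6$ (see Proposition \ref{binary}). For ternary sextics, $K_{-2}$ is non-zero (see Example \ref{ternary}). Part (2) is proved in Section \ref{sharp_section}, using a cycle built from the simple roots and the highest root.

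\subsection{Summary}

The new results are the vanishing theorem and its sharpness. Several of the techniques are taken from elsewhere. We use Totaro's approximations of $BG$ (\cite{TotaroChow}) and the Cartan model for the Hodge cohomology of a quotient stack (compare \cite{Teleman}, \cite{TotaroHodge}). Approximating a good moduli space morphism by proper maps is the method of Davison and Meinhardt (\cite{DM}) and Kinjo (\cite{Kinjo}). The resolution by tori is modelled on Quillen's description of equivariant cohomology (\cite{Quillen}). The chain complex in Section \ref{sharp_section} is of the kind studied by Lusztig (\cite{Lusztig}) and by Everitt and Turner (\cite{ET}).

We do not compute the non-zero groups in general. The proof uses mixed Hodge modules and linear reductivity, and it says nothing in positive characteristic.

\section{Notation}

A \emph{variety} is a reduced quasi-projective scheme over $\CC$. Reductive groups need not be connected, and representations are finite dimensional. The semisimple rank does not increase on passing to a reductive subgroup or a quotient.

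\subsection{Du Bois complexes}

For a variety $X$, we write
$$H^{p,q}(X)=\HH^q(X,\DB^p_X)=H^q_{\cdh}(X,\Omega^p_{/\CC})$$
(see \cite{DuBois}, \cite{HJ}). These groups are computed by the $p$-forms on a hyperresolution of $X$. They are contravariant in $X$ and satisfy the K\"unneth formula. The complex $\DB^p_X$ has coherent cohomology sheaves, and its formation commutes with \'etale base change. If $X=V\git G$, then $\DB^0_X=\oh_X$ by \cite{Boutot} and \cite{Kovacs}.

\subsection{Mixed Hodge modules}

Let $D(X)$ be the bounded derived category of mixed Hodge modules on $X$, with its six operations (\cite[\S4]{SaitoMHM}). We write $\QQ_X\in D(X)$ for the constant object. All direct images are derived.

Unless we say otherwise, $D(X)$ carries the t-structure which corresponds to the ordinary t-structure on constructible complexes (\cite[4.6]{SaitoMHM}). The symbols $\cH^i$ and $\tau_{\ge i}$ refer to it. The forgetful functor from its heart to constructible sheaves is exact and faithful, so exactness may be checked on stalks.

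Choose a closed embedding of $X$ in a smooth variety $A$. For each $p$, the graded de Rham complex is a triangulated functor $\gr^F_{-p}\DR$ from $D(X)$ to the bounded derived category of coherent sheaves on $A$. Set
$$H^{p,q}(K)=\HH^{p+q}(A,\gr^F_{-p}\DR K).$$
This does not depend on $A$. We use the following results of Saito (\cite[\S\S2.3--2.4]{SaitoHP}, \cite{SaitoMHM}, \cite[\S4]{SaitoMHC}; see also \cite[\S4]{KS}).
\begin{enumerate}
\item[(H1)] The functor $\gr^F_{-p}\DR$ commutes with restriction to open subsets and with projective direct images. Moreover $H^{p,q}(K(-1)[-2])=H^{p-1,q-1}(K)$.
\item[(H2)] We have $\gr^F_{-p}\DR\,\QQ_X=\DB^p_X[-p]$, so that $H^{p,q}(\QQ_X)=H^{p,q}(X)$. For $f\colon X'\to X$ projective, the map $\QQ_X\to f_*\QQ_{X'}$ induces pull-back.
\item[(H3)] If $M$ is a mixed Hodge module, then $\gr^F_{-p}\DR M$ lies in degrees $[-\dim A,0]$. It is isomorphic to $R\cH om(\gr^F_p\DR\,\mathbb{D}M,\omega_A[\dim A])$, where $\mathbb{D}M$ is the dual module.
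\end{enumerate}

\subsection{Quotients and fixed loci}

Let $\pi\colon V\to X=V\git G$ be the quotient map. The morphism $[V/G]\to X$ is a good moduli space. In particular, the quotient of a subrepresentation is a closed subvariety of $X$, and taking images of closed invariant subsets commutes with intersection (\cite[Lemma 4.14 and Theorem 4.16]{Alper}). We also need two theorems of Luna.
\begin{enumerate}
\item[(L1)] (\cite{LunaSlice}) Let $Gv$ be a closed orbit with stabilizer $H$ and normal space $N_v$. Then $(X,\pi(v))$ and $(N_v\git H,0)$ have a common \'etale neighborhood, over which $V$ and $G\times^HN_v$ are equivariantly isomorphic.
\item[(L2)] (\cite{LunaAdh}) Let $S\subseteq G$ be a torus with centralizer $L$. Then $V^S\git L\to X$ is finite. For $y\in V^S$, the orbit $Gy$ is closed if and only if $Ly$ is closed.
\end{enumerate}

\section{The excess}\label{excess_section}

In this section we introduce an invariant which measures how far the groups $H^{p,q}$ extend above the diagonal, and we relate it to negative $K$-theory.

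\begin{defn}
The \emph{excess} of $K\in D(X)$ is
$$e(K)=\sup\{\,q-p \mid H^{p,q}(K)\ne0\,\},$$
where $\sup\emptyset=-\infty$. We put $e(X)=e(\QQ_X)$.
\end{defn}

\begin{remark}
If $X$ is affine, then $e(X)\le r$ if and only if $\cH^q(\DB^p_X)=0$ for all $q>p+r$.
\end{remark}

\begin{prop}\label{formal}\quad
\begin{enumeratei}
\item For a distinguished triangle $K'\to K\to K''$, we have $e(K)\le\max(e(K'),e(K''))$.
\item We have $e(K[-k])=e(K)+k$ and $e(K(-1)[-2])=e(K)$.
\item The excess is preserved by finite direct images, and it does not increase on passing to a direct summand.
\item We have $e(X\times X')=e(X)+e(X')$. If $X'$ is a retract of $X$, then $e(X')\le e(X)$.
\item\label{high} There is a constant $a$, depending only on $X$, with the following property. If $\cH^i(K)=0$ for $i<m$, then $H^{p,q}(K)=0$ for $p+q<m-a$.
\end{enumeratei}
\end{prop}

\begin{proof}
Parts (i)--(iii) follow from the definition and (H1). Part (iv) follows from the K\"unneth formula and functoriality. In (v), $K$ also lies in perverse degrees $\ge m$, so by (H3) we may take $a=\dim A$.
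\end{proof}

The next lemma is a form of Flenner's extension theorem (\cite{Flenner}). We prove it by the duality argument of \cite{KS}.

\begin{lem}\label{depth}
Let $u\colon Y\to\overline Y$ be an open immersion of varieties, with $Y$ smooth of pure dimension $d$. Suppose that $Z=\overline Y\smallsetminus Y$ has dimension at most $d-c$. Then restriction to $Y$ gives an isomorphism
$$H^{p,q}(u_*\QQ_Y)\longrightarrow H^q(Y,\Omega^p_Y)\qquad\text{for }p+q\le c-2.$$
\end{lem}

\begin{proof}
Embed $\overline Y$ as a closed subvariety of a smooth variety $A$. The local cohomology sheaves of $\omega_A[\dim A]$ along $Z$ lie in degrees $\ge-\dim Z$. By (H3), for every mixed Hodge module $M$, the complex $R\Gamma_Z(A,\gr^F_{-p}\DR M)$ therefore lies in degrees $\ge-\dim Z$.

The object $u_*\QQ_Y$ lies in perverse degrees $\ge d$. Hence $R\Gamma_Z(A,\gr^F_{-p}\DR u_*\QQ_Y)$ lies in degrees $\ge c$. The lemma follows from the local cohomology sequence.
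\end{proof}

Recall that $X$ is \emph{$K_n$-regular} if $K_n(X)\to K_n(X\times\AA^m)$ is bijective for all $m$.

\begin{prop}\label{ktheory}
Let $X$ be an affine variety and let $i\ge1$.
\begin{enumeratei}
\item If $i>e(X)$, then $X$ is $K_{-i}$-regular.
\item If $X=V\git G$, then $K_{-i}(X)=0$ if and only if $i>e(X)$.
\end{enumeratei}
\end{prop}

\begin{proof}[Proof of (i)]
Write $A^{j,q}=H^q_{\cdh}(X,\Omega^j_{/\QQ})$. By \cite[Theorem 0.1]{CHWWbass},
$$NK_{-i}(X)\cong\bigoplus_{j\ge0}A^{j,i+j}\otimes_\QQ t\,\QQ[t].$$
The cdh sheaf $\Omega^j_{/\QQ}$ has a finite filtration with quotients $\Omega^p_{/\CC}\otimes_\CC\Omega^{j-p}_{\CC/\QQ}$, where $0\le p\le j$. Thus $A^{j,q}=0$ for $q>j+e(X)$, and so $NK_{-i}(X)=0$. The same argument applies to $X\times\AA^m$, which has the same excess.
\end{proof}

\begin{proof}[Proof of (ii)]
The ring $\CC[V]^G$ is positively graded, with $\CC$ in degree zero. For such rings, \cite[Theorem 1.2]{CHWWcones} gives
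\begin{equation}\label{cones}
K_{-i}(X)\cong\bigoplus_{j\ge0}A^{j,i+j}/dA^{j-1,i+j}.
\end{equation}
(The terms with $i+j\ge\dim X$ are omitted there, as they vanish by \cite[2.6]{CHW}.) This proves the vanishing for $i>e(X)$.

Conversely, suppose $H^{p,q}(X)\ne0$ with $q-p\ge i$, and set $j=q-i\ge p$. Reductive groups and their representations are defined over $\overline\QQ$, so $X$ has a model $X_0$ over $\overline\QQ$. On smooth varieties, the cdh and Zariski cohomology of $\Omega^j_{/\QQ}$ agree (\cite[\S2]{CHW}). Computing with a hyperresolution of $X_0$, we get an isomorphism of complexes
$$A^{\bullet,q}\cong H^{\bullet,q}(X_0)\otimes_{\overline\QQ}\Omega^\bullet_{\CC/\QQ}.$$
Choose $0\ne\alpha\in H^{p,q}(X_0)$ and $\omega\in\Omega^{j-p}_{\CC/\QQ}$ with $d\omega\ne0$. Then $d(\alpha\otimes\omega)$ has the non-zero component $\pm\alpha\otimes d\omega$. So $\alpha\otimes\omega\in A^{j,q}$ is not in the image of $d$, and \eqref{cones} is non-zero.
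\end{proof}

\section{The equivariant direct image}\label{direct_section}

In this section and the next, $G$ is connected and $X=V\git G$. We approximate $[V/G]$ by smooth varieties and study the direct image of the constant object.

Fix an embedding $G\subseteq\SL_n$ for which $\CC^n$ has a trivial summand. Then $G$ contains no non-trivial scalar, so $G'=G\times\GG_m$ is a closed subgroup of $\GL_n$. It acts on $V$ through $G$. Let $\fg'$ be its Lie algebra.

For $N>n$, put $M=\Hom(\CC^N,\CC^n)$, and let $E\subset M$ be the set of surjections. The complement of $E$ has codimension $N-n+1$, and $E$ is $2(N-n)$-connected. As $E$ is a $\GL_n$-torsor over a Grassmannian, the quotients
$$Y=(V\times E)/G,\qquad Y'=(V\times E)/G'$$
are smooth varieties. They come with maps $f\colon Y\to X$ and $f'\colon Y'\to X$.

\begin{defn}
We set $B=f_*\QQ_Y$ and $B'=f'_*\QQ_{Y'}$.
\end{defn}

These objects depend on $N$, which will always be taken large compared with the degrees under consideration. Since $Y\to Y'$ is a $\GG_m$-torsor, there is a Gysin triangle
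\begin{equation}\label{gysin}
B'\longrightarrow B\longrightarrow B'(-1)[-1].
\end{equation}
Multiplication by a scalar $t\in\CC^\times$ on $V$ commutes with all our constructions, so it acts on the groups $H^{p,q}$ below. A class has \emph{degree} $m$ if each $t$ acts on it by $t^m$.

\begin{lem}\label{stalks}
Let $Gv$ be a closed orbit with stabilizer $H$, and let $x=\pi(v)$. Restriction to this orbit gives isomorphisms
$$\cH^i(B)_x\cong H^i(E/H,\QQ),\qquad \cH^i(B')_x\cong H^i(E/(H\times\GG_m),\QQ).$$
In particular, the formation of $B$ and $B'$ commutes with restriction to $V_1\git G$ for any subrepresentation $V_1\subseteq V$.
\end{lem}

\begin{proof}
Choose homogeneous generators $h_1,\ldots,h_s$ of $\CC[N_v]^H$ of positive degree. By (L1), the point $x$ has a basis of analytic neighborhoods whose preimages in $V$ are isomorphic to $G\times^HD_\epsilon$, where $D_\epsilon\subseteq N_v$ is given by $|h_k|<\epsilon$ for all $k$. Scaling contracts $D_\epsilon$ equivariantly to the origin. So these preimages deformation retract equivariantly onto $Gv$.
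\end{proof}

For $p\ge0$, the \emph{Cartan complex} $\mathsf{C}^p(V)$ has terms
$$\big(\Gamma(V,\Omega^{p-q}_V)\otimes\Sym^q\fg'^*\big)^G,\qquad 0\le q\le p.$$
Its differential is contraction with the infinitesimal action. For $p<0$ it is zero.

\begin{prop}\label{cartan}
Fix $p$ and $q$. For $N$ sufficiently large, there is an isomorphism $H^{p,q}(B')\cong H^q(\mathsf{C}^p(V))$. It is compatible with scalars and with restriction to subrepresentations.
\end{prop}

\begin{proof}
Consider the GIT quotient
$$\overline Y=(V\times\PP(M))^{\mathrm{ss}}\git G=\Proj\bigoplus_{t\ge0}(\CC[V]\otimes\CC[M]_t)^G,$$
which is projective over $X$. The maximal minors on $M$ are $G$-invariant, and $G$ acts freely on the locus where one of them is non-zero. Hence there is an open immersion $u\colon Y'\to\overline Y$. Its complement is the image of the semistable points whose component in $M$ is not surjective. So the complement has codimension at least $N-n+1-\dim G$. By (H1) and Lemma \ref{depth}, for large $N$ we have
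$$H^{p,q}(B')=H^{p,q}(u_*\QQ_{Y'})\cong H^q(Y',\Omega^p_{Y'}).$$

Put $P=V\times E$, and let $\rho\colon P\to Y'$ be the $G'$-torsor. Since $\rho$ is affine and taking $G'$-invariants is exact, the last group is $H^q(P,\rho^*\Omega^p_{Y'})^{G'}$. The cotangent sequence of $\rho$ gives a Koszul resolution
$$0\to\rho^*\Omega^p_{Y'}\to\Omega^p_P\to\Omega^{p-1}_P\otimes\fg'^*\to\cdots\to\oh_P\otimes\Sym^p\fg'^*\to0.$$
The resolving terms are restrictions of free sheaves on $V\times M$. They have the same sections on $P$ as on $V\times M$, and no cohomology in degrees $1,\ldots,N-n-1$. For large $N$, our group is therefore computed by the $G'$-invariant sections over $V\times M$. The factor $\GG_m$ scales $M$, so a $\GG_m$-invariant form on $V\times M$ is pulled back from $V$. What remains is $\mathsf{C}^p(V)$.

Every step commutes with scalars. A subrepresentation gives compatible closed subvarieties of $X$, $\overline Y$, $Y'$ and $P$. By (H2), the induced map on $H^q(Y',\Omega^p_{Y'})$ is restriction of forms, and hence so is the map on Cartan complexes.
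\end{proof}

\subsection{Strata}\label{strata}

We will need a relative version in order to deal with the center of $G$. Fix a decomposition $V=\bigoplus_{i\in I}V_i$ into subrepresentations. For $J\subseteq I$, put $V_J=\bigoplus_{i\in J}V_i$ and $X_J=V_J\git G\subseteq X$. Then $X_J\cap X_{J'}=X_{J\cap J'}$, and $X$ is the disjoint union of the \emph{strata}
$$X_J^\circ=X_J\smallsetminus\bigcup_{i\in J}X_{J\smallsetminus\{i\}}.$$
A point lies in $X_J^\circ$ if and only if the vectors of the closed orbit above it have non-zero component in $V_i$ exactly for $i\in J$. For $K\in D(X)$, we write $K^\circ$ for the extension by zero of its restriction to the open stratum $X_I^\circ$.

\begin{prop}\label{diagonal}
Fix $p$ and $q$, and let $N$ be sufficiently large.
\begin{enumeratei}
\item If $q>p$, then $H^{p,q}(B)=0$ and $H^{p,q}(B^\circ)=0$.
\item The group $H^{p,p}(B)$ is a quotient of $(\CC[V]\otimes\Sym^p\fg'^*)^G$, compatibly with degrees.
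\end{enumeratei}
\end{prop}

\begin{proof}
The statements about $B$ follow from Proposition \ref{cartan} and the exact sequence
$$H^{p,q}(B')\longrightarrow H^{p,q}(B)\longrightarrow H^{p-1,q}(B')$$
given by \eqref{gysin}. There is a similar sequence for $B^\circ$. It remains to prove that $H^{p,q}(B'^{\circ})=0$ for $q>p$.

For $J'\subseteq J\subseteq I$, let $K_{J,J'}$ be the extension by zero of the restriction of $B'$ to $X_J\smallsetminus\bigcup_{i\in J'}X_{J\smallsetminus\{i\}}$. By Lemma \ref{stalks} and Proposition \ref{cartan},
$$H^{p,q}(K_{J,\emptyset})=H^q(\mathsf{C}^p(V_J)).$$
This space is multigraded by the degrees in the $V_i$ for $i\in J$. We claim that $H^{p,q}(K_{J,J'})$ maps isomorphically onto the sum of the components having positive degree in $V_i$ for every $i\in J'$.

We use induction on $|J'|$. For $i\in J\smallsetminus J'$, there is a triangle
$$K_{J,J'\cup\{i\}}\longrightarrow K_{J,J'}\longrightarrow K_{J\smallsetminus\{i\},J'}.$$
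By induction, the second arrow induces on $H^{p,q}$ the projection onto the components of degree zero in $V_i$. This is surjective, and the same holds for $H^{p,q-1}$. Hence $H^{p,q}(K_{J,J'\cup\{i\}})$ is the kernel of the projection, which proves the claim.

In particular, $H^{p,q}(B'^{\circ})=H^{p,q}(K_{I,I})$ embeds in $H^q(\mathsf{C}^p(V))$, which is zero for $q>p$.
\end{proof}

\section{Resolution by tori}\label{tori_section}

We now describe the cohomology sheaves of $B$. For a torus $S$, let $\fs$ be its space of rational cocharacters. If $S$ is a maximal torus of a reductive group $H$, then $H^*(BH,\QQ)=(\Sym\fs^*)^{N_H(S)}$, with $\fs^*$ in degree two. By Lemma \ref{stalks}, we have $\cH^0(B)=\QQ_X$, and $\cH^i(B)=0$ for odd $i<2(N-n)$.

\begin{defn}
For $1\le j\le N-n$, we set $\cF_j=\cH^{2j}(B)(j)$.
\end{defn}

\begin{remark}\label{postnikov}
There is a triangle $\QQ_X\to B\to\tau_{\ge1}B$. Its third term is an iterated extension of the objects $\cF_j(-j)[-2j]$ and of $\tau_{>2(N-n)}B$. By Proposition \ref{formal}(\ref{high}), the last object contributes nothing to a given $H^{p,q}$ once $N$ is large. The same holds after applying $K\mapsto K^\circ$.
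\end{remark}

Fix a maximal torus $T\subseteq G$ with Weyl group $W$. Let $\cT$ be the set of identity components of intersections of kernels of weights of $V\oplus\fg$, including $T$ itself. It is a finite $W$-stable set of tori, ordered by inclusion. For $S\in\cT$, let $L_S$ be its centralizer, a connected reductive group, and put
$$X_S=V^S\git L_S.$$
The map $\nu_S\colon X_S\to X$ is finite by (L2). An inclusion $S\subseteq S'$ gives a map $X_{S'}\to X_S$ over $X$. An element $w\in W$ gives an isomorphism $X_S\to X_{wS}$ over $X$, which is independent of the representative of $w$ because $T\subseteq L_S$.

\begin{defn}
For $j\ge1$, let $C_j^\bullet$ be the complex in the heart of $D(X)$ with terms
$$C_j^k=\Big(\bigoplus_{S_0\subsetneq\cdots\subsetneq S_k}\nu_{S_k*}\QQ_{X_{S_k}}\otimes\Sym^j\fs_0^*\Big)^W,$$
where the sum is over chains in $\cT$. The differential is the alternating sum over the ways to omit one member of a chain. For the first member it uses restriction of polynomials, and for the last it uses pull-back.
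\end{defn}

\begin{remark}\label{length}
A chain contributes only if $S_0$ is non-trivial. In that case $\dim S_k\ge k+1$.
\end{remark}

\begin{prop}\label{resolution}
For $1\le j\le N-n$, there is an exact sequence
$$0\longrightarrow\cF_j\longrightarrow C_j^0\longrightarrow C_j^1\longrightarrow\cdots.$$
\end{prop}

\begin{proof}
We first construct the augmentation. For $S\in\cT$, let $g\colon V^S\to X$ be the restriction of $\pi$. The description of neighborhoods in the proof of Lemma \ref{stalks}, applied to the connected group $L_S$, shows that $\cH^0(g_*\QQ_{V^S})=\nu_{S*}\QQ_{X_S}$. The map $V^S\times E/S\to Y$ induces
$$B\longrightarrow g_*\QQ_{V^S}\otimes R\Gamma(E/S,\QQ)\longrightarrow g_*\QQ_{V^S}\otimes\tau_{\ge2j}R\Gamma(E/S,\QQ).$$
Taking $\cH^{2j}$ and twisting, we obtain $\cF_j\to\nu_{S*}\QQ_{X_S}\otimes\Sym^j\fs^*$. It can be checked on stalks that the sum of these maps lands in $C_j^0$ and that the resulting sequence is exact. We now do so.

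Let $x\in X$. Choose $v$ in the closed orbit over $x$ so that $S_x=(T\cap H)^\circ$ is a maximal torus of the stabilizer $H$ of $v$. The group $T\cap H$ is the intersection of the kernels of the weights occurring in $v$, so $S_x\in\cT$. By (L2),
$$\nu_S^{-1}(x)=(Gv)^S/L_S.$$
At the point represented by $y\in(Gv)^S$, the augmentation is the restriction map $H^{2j}(BG_y,\QQ)\to H^{2j}(BS,\QQ)$.

We use the following fact. Let $\Gamma$ be a linear algebraic group with maximal torus $T_\Gamma$, and suppose that a torus $S$ and its conjugate $\gamma S\gamma^{-1}$ both lie in $T_\Gamma$. Then
\begin{equation}\label{fusion}
\gamma\in N_\Gamma(T_\Gamma)\,Z_\Gamma(S),
\end{equation}
because $T_\Gamma$ and $\gamma^{-1}T_\Gamma\gamma$ are maximal tori of $Z_\Gamma(S)$ and so are conjugate in it. In particular, a subtorus of $T$ which is conjugate in $G$ to a member of $\cT$ belongs to $\cT$.

Consider pairs consisting of a chain $S_0\subsetneq\cdots\subsetneq S_k$ of tori in $G$, conjugate to a chain in $\cT$, and a point $y\in(Gv)^{S_k}$. Let $\Phi^k$ be the space of $G$-equivariant functions assigning to each such pair an element of $\Sym^j\fs_0^*$. We describe $\Phi^k$ in two ways.

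First, every pair is conjugate to one whose chain lies in $T$. By \eqref{fusion} for $G$, restriction to these pairs identifies $\Phi^k$ with $(C_j^k)_x$.

Second, every pair is conjugate to one with $y=v$ and $S_k\subseteq S_x$. Let $W_x=N_H(S_x)/Z_H(S_x)$. By \eqref{fusion} for $H$, restriction to these pairs gives
$$\Phi^k\cong\Big(\bigoplus_{S_0\subsetneq\cdots\subsetneq S_k\subseteq S_x}\Sym^j\fs_0^*\Big)^{W_x},$$
where the chains lie in $\cT$.

Both identifications commute with the differentials. Before taking $W_x$-invariants, the last complex computes the derived limit of the contravariant functor $S\mapsto\Sym^j\fs^*$ on the poset $\{S\in\cT\mid S\subseteq S_x\}$. This poset has the largest element $S_x$, so the complex resolves $\Sym^j\fs_x^*$. As $W_x$ is finite, $(C_j^\bullet)_x$ resolves
$$(\Sym^j\fs_x^*)^{W_x}=H^{2j}(BH,\QQ)=(\cF_j)_x.$$
The augmentation of this resolution is restriction to subtori, so it is the map constructed above.
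\end{proof}

\section{The vanishing theorem}\label{vanishing_section}

We now combine the two previous sections. The induction is carried out stratum by stratum.

\begin{prop}\label{induction}
Let $G$ be a connected reductive group of semisimple rank at most $r$. Let $V=\bigoplus_{i\in I}V_i$ be a decomposition such that the connected center $Z(G)^\circ$ acts on each $V_i$ by a character. If $\iota\colon U\to X=V\git G$ is the inclusion of an open union of strata, then $e(\iota_!\QQ_U)\le r$.
\end{prop}

\begin{proof}
We argue by induction on $r\ge0$. The object $\iota_!\QQ_U$ is an iterated extension of the extensions by zero of the constant objects on the strata $X_J^\circ\subseteq U$. Replacing $V$ by $V_J$, it suffices to prove that $e(\QQ_X^\circ)\le r$. Replacing $G$ by its image in $\GL(V)$, we may assume that $G$ acts faithfully.

Let $S\in\cT$ be non-trivial. We claim that
\begin{equation}\label{drop}
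e\big((\nu_{S*}\QQ_{X_S})^\circ\big)\le r-\dim S.
\end{equation}
The object in question is the direct image under $\nu_S$ of the extension by zero of the constant object on $U_S=\nu_S^{-1}(X_I^\circ)$. There is nothing to prove if $U_S$ is empty.

Otherwise, $S$ fixes a vector with a non-zero component in every $V_i$. Then $S\cap Z(G)^\circ$ acts trivially on every $V_i$, and hence is trivial. The center of $L_S$ contains $S\cdot Z(G)^\circ$, so $L_S$ has semisimple rank at most $r-\dim S$. In particular, this case does not arise when $r=0$.

Decompose each $V_i^S$ into irreducible representations of $L_S$. By (L2), a point of $X_S$ lies in $U_S$ if and only if the vectors of its closed $L_S$-orbit have a non-zero component in every $V_i^S$. So $U_S$ is an open union of strata for this finer decomposition. Now \eqref{drop} follows from the inductive hypothesis and Proposition \ref{formal}(iii).

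By Remark \ref{length} and \eqref{drop}, we have $e((C_j^k)^\circ)\le r-k-1$ for all $j\ge1$ and $k\ge 0$. Proposition \ref{resolution} shows that $\cF_j^\circ$ is an iterated extension of the objects $(C_j^k)^\circ[-k]$. Therefore
$$e(\cF_j^\circ(-j)[-2j])=e(\cF_j^\circ)\le r-1.$$

Finally, fix $p$ and $q$ with $q>p+r$, take $N$ large, and consider the exact sequence
$$H^{p,q-1}((\tau_{\ge1}B)^\circ)\longrightarrow H^{p,q}(\QQ_X^\circ)\longrightarrow H^{p,q}(B^\circ).$$
The first term vanishes by the bound just obtained and Remark \ref{postnikov}. The last vanishes by Proposition \ref{diagonal}.
\end{proof}

\begin{thm}\label{vanishing}\quad
\begin{enumeratei}
\item Let $V$ be a representation of a reductive group $G$ of semisimple rank $r$. Then $e(V\git G)\le r$, and $K_{-i}(\CC[V]^G)=0$ for $i>r$.
\item Let $\cX$ be a smooth algebraic stack of finite type over $\CC$ with affine diagonal, and let $\cX\to X$ be a good moduli space. Let $x\in X$ be a closed point, and let $r$ be the semisimple rank of the stabilizer $G_x$ of the closed point above it. Then $\cH^q(\DB^p_X)$ vanishes near $x$ for $q>p+r$.
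\item In the setting of (ii), suppose that $X$ is affine and that all the groups $G_x$ have semisimple rank at most $r$. Then $X$ is $K_{-i}$-regular for $i>r$.
\end{enumeratei}
\end{thm}

\begin{proof}[Proof of (i)]
Decompose $V$ into irreducible representations of $G^\circ$. Proposition \ref{induction}, applied to the union of all strata, gives $e(V\git G^\circ)\le r$. The variety $V\git G$ is the quotient of $V\git G^\circ$ by a finite group. So its constant object is a summand of the direct image of $\QQ_{V\git G^\circ}$, and $e(V\git G)\le r$. Now apply Proposition \ref{ktheory}(ii).
\end{proof}

\begin{proof}[Proof of (ii)]
By \cite[Theorem 4.12]{AHR}, there is a smooth affine $G_x$-variety $U$ with a fixed point $u$ such that $U\git G_x$ is an \'etale neighborhood of $x$. By Luna's slice theorem at $u$, the spaces $(X,x)$ and $(T_uU\git G_x,0)$ have a common \'etale neighborhood. The assertion follows from (i).
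\end{proof}

\begin{proof}[Proof of (iii)]
By (ii) we have $e(X)\le r$, so Proposition \ref{ktheory}(i) applies.
\end{proof}

\section{Examples}

\begin{example}
Let $X$ be the moduli space of semistable vector bundles of rank $n$ and fixed degree on a smooth projective curve. A polystable bundle has automorphism group $\prod_i\GL_{m_i}$ with $\sum_i m_i\le n$. Hence $\cH^q(\DB^p_X)=0$ for $q\ge p+n$, whatever the genus.
\end{example}

For binary forms, the question can be settled in every degree.

\begin{prop}\label{binary}
Let $V$ be the space of binary forms of degree $d$, and let $R=\CC[V]^{\SL_2}$. Then $K_{-i}(R)=0$ for $i\ge2$. Moreover $K_{-1}(R)\ne0$ if and only if $d$ is even and $d\ge6$.
\end{prop}

\begin{proof}
The first assertion is Theorem \ref{vanishing}(i). For the second, we must decide whether $H^{p,p+1}(X)\ne0$ for some $p$. We may assume $p\ge1$, since $\DB^0_X=\oh_X$.

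Here $\cT=\{1,T\}$ and $X_T=V^T$. By Proposition \ref{resolution},
$$\cF_j=(\nu_{T*}\QQ_{V^T}\otimes\Sym^j\ft^*)^W.$$
As $V^T$ is smooth and affine, $H^{p,q}(\cF_j(-j)[-2j])$ vanishes unless $q=j\le p$. So in the filtration of Remark \ref{postnikov}, only $\cF_p$ contributes to $H^{p,p}(\tau_{\ge1}B)$. Its contribution survives, because the pieces with $j<p$ have no $H^{p,p+1}$ and those with $j>p$ have no $H^{p,p-1}$. Using Proposition \ref{diagonal}(i), we obtain an exact sequence
\begin{equation}\label{rankone}
H^{p,p}(B)\longrightarrow(\CC[V^T]\otimes\Sym^p\ft^*)^W\longrightarrow H^{p,p+1}(X)\longrightarrow0
\end{equation}
which preserves degrees.

Suppose $d=2k\ge6$. The line $V^T$ is spanned by $x^ky^k$, on which the generator of $W$ acts by $(-1)^k$. Choose $p\in\{1,2\}$ with $p\equiv k\pmod 2$. Then the middle term of \eqref{rankone} is non-zero in degree one. By Proposition \ref{diagonal}(ii), the degree one part of the first term is a quotient of $(V^*\otimes\Sym^p\fg'^*)^G$. This is zero, because the weights of $\Sym^p\fg'$ are at most $4$. Hence $H^{p,p+1}(X)\ne0$.

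Suppose $d$ is odd. Then $V^T=0$, so by \eqref{rankone} scalars act trivially on $H^{p,p+1}(X)$. The action of scalars extends to a morphism $\AA^1\times X\to X$. By the K\"unneth formula, $t^*\alpha$ is a polynomial in $t\in\AA^1$ for each $\alpha\in H^{p,p+1}(X)$. Thus $\alpha=0^*\alpha$, which is zero because multiplication by $0$ factors through a point.

For $d=0,2,4$, the ring $R$ is a polynomial ring.
\end{proof}

\begin{remark}
It follows that the singularity category of the ring of invariants of binary sextics is not idempotent complete.
\end{remark}

\section{Sharpness of the bound}\label{sharp_section}

In higher rank, we find non-zero classes in $H^{1,r+1}(X)$ by keeping only the linear functions in the resolution of $\cF_1$. Until Theorem \ref{sharp}, $G$ is connected and semisimple of rank $r\ge2$. In this section, cocharacter spaces have complex coefficients.

A \emph{flat} is a non-zero intersection of root hyperplanes in $\ft$. We count $\ft$ itself as a flat. Put
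$$D_k=\bigoplus_{F_0\subsetneq\cdots\subsetneq F_k=\ft}F_0,$$
where the sum is over chains of flats ending at $\ft$. Let $\partial\colon D_k\to D_{k-1}$ be the alternating sum of the maps omitting $F_0,\ldots,F_{k-1}$. The first of these uses the inclusion $F_0\subset F_1$.

\begin{defn}
Let $Z$ be the kernel of $\partial\colon D_{r-1}\to D_{r-2}$. For a root $\alpha$, let $L_\alpha$ be the centralizer of $(\ker\alpha)^\circ$. For a representation $V$, let $V^\flat\subseteq V^T$ be the common kernel of the Reynolds projections $V^T\to V^{L_\alpha}$. Both $Z$ and $V^\flat$ are representations of $W$.
\end{defn}

\begin{prop}\label{criterion}
If $(Z\otimes V^\flat)^W\ne0$, then $H^{1,r+1}(V\git G)\ne0$.
\end{prop}

\begin{proof}
By Proposition \ref{resolution}, we have $H^{p,q}(\cF_j)=0$ for $p<0$. Hence $H^{1,r}(\tau_{\ge1}B)=H^{0,r-1}(\cF_1)$ for large $N$. Since $r\ge2$, we have $H^{1,r}(B)=0$. So $H^{0,r-1}(\cF_1)$ embeds in $H^{1,r+1}(X)$, and it suffices to show that it is non-zero.

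Each $X_S$ is affine and has $\DB^0_{X_S}=\oh_{X_S}$. By Proposition \ref{resolution} again, $H^{0,k}(\cF_1)$ is the $k$th cohomology of the complex with terms
$$\Big(\bigoplus_{S_0\subsetneq\cdots\subsetneq S_k}\CC[X_{S_k}]\otimes\fs_0^*\Big)^W.$$
The degree one part of $\CC[X_S]$ is $(V^*)^{L_S}$. For $S\subseteq S'$, pull-back is the inclusion $(V^*)^{L_S}\subseteq(V^*)^{L_{S'}}$. The dual of the degree one part of our complex therefore has terms
\begin{equation}\label{dual}
\Big(\bigoplus_{S_0\subsetneq\cdots\subsetneq S_k}\fs_0\otimes V^{L_{S_k}}\Big)^W,
\end{equation}
where omitting $S_k$ acts by the Reynolds projection $V^{L_{S_k}}\to V^{L_{S_{k-1}}}$.

These terms vanish for $k\ge r$ by Remark \ref{length}. It is thus enough to find a non-zero cycle in degree $r-1$. Flats are cocharacter spaces of members of $\cT$, so $(Z\otimes V^\flat)^W$ is a subspace of \eqref{dual} for $k=r-1$. On this subspace, the alternating sum of the maps omitting $S_0,\ldots,S_{r-2}$ vanishes by the definition of $Z$. In a chain of $r$ flats, $F_{r-2}$ is a root hyperplane. So the map omitting $S_{r-1}=T$ vanishes by the definition of $V^\flat$.
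\end{proof}

\begin{example}\label{ternary}
Let $G=\SL_3$, and let $V$ be the space of ternary forms of degree $6m$ with $m\ge1$. The three root hyperplanes are spanned by the three permutations of $(2,-1,-1)$. These vectors have sum zero, so they define a $W$-invariant element of $Z$.

The line $V^T$ is spanned by the $W$-invariant form $(xyz)^{2m}$. It is not fixed by any $L_\alpha$, so $V^{L_\alpha}=0$ and $V^\flat=V^T$. Thus $H^{1,3}(V\git G)\ne0$, and $K_{-2}(\CC[V]^{\SL_3})\ne0$.
\end{example}

\begin{lem}\label{cycle}
If the root system of $G$ is irreducible, then $Z\ne0$.
\end{lem}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_r$ be the simple roots, and let $\alpha_0$ be the negative of the highest root. There is a relation $\sum_i n_i\alpha_i=0$ with all $n_i>0$. The functions $n_i\alpha_i$ identify $\ft$ with the hyperplane $\sum_i x_i=0$ in $\CC^{r+1}$. Let $e_0,\ldots,e_r$ be the standard basis of $\CC^{r+1}$.

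For a permutation $\sigma$ of $\{0,\ldots,r\}$ and $0\le k\le r-1$, let $F_k^\sigma\subseteq\ft$ consist of the vectors supported on $\{\sigma(0),\ldots,\sigma(k+1)\}$. This is a flat of dimension $k+1$. Define
$$z=\sum_\sigma\sgn(\sigma)\,(e_{\sigma(0)}-e_{\sigma(1)})\,[F_0^\sigma\subsetneq\cdots\subsetneq F_{r-1}^\sigma]\ \in D_{r-1}.$$
Each chain in the sum comes from two permutations, and their contributions are equal. Hence $z\ne0$.

For $1\le k\le r-2$, omitting $F_k$ sends $z$ to zero, since the terms cancel in pairs on exchanging $\sigma(k+1)$ and $\sigma(k+2)$. After omitting $F_0$, the coefficient of a chain is, up to sign, the sum of $\sgn(\sigma)(e_{\sigma(0)}-e_{\sigma(1)})$ over the six orderings of three indices. This is also zero. So $\partial z=0$.
\end{proof}

\begin{lem}\label{large}
Every irreducible representation $\tau$ of $W$ occurs in $V^\flat$ for some representation $V$ of $G$.
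\end{lem}

\begin{proof}
Embed $G$ in $\SL_n$, and let it act by left multiplication on the space of $n\times n$ matrices. Let $R$ be the graded coordinate ring of this space. The determinant is invariant and $G$ acts freely on $\GL_n$. Hence $R^H$ has Krull dimension $n^2-\dim H$ for every reductive subgroup $H\subseteq G$, and $W$ acts faithfully on $R^T$.

By Galois theory, the $\tau$-isotypic part $R_\tau$ of the domain $R^T$ is non-zero. It is a torsion-free graded module over $R^{N_G(T)}$. So the dimension of its part of degree at most $m$ grows at least like $m^{n^2-r}$. The corresponding dimension for $\bigoplus_\alpha R^{L_\alpha}$ is $O(m^{n^2-r-2})$, because $\dim L_\alpha=r+2$.

The Reynolds projections give a graded linear map $R_\tau\to\bigoplus_\alpha R^{L_\alpha}$, which must therefore have a non-zero kernel in some degree $m$. This kernel is $W$-stable, and we may take $V=R_m$.
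\end{proof}

\begin{thm}\label{sharp}
Every reductive group $G$ of semisimple rank $r$ has a representation $V$ with $e(V\git G)=r$. For this representation, $K_{-i}(\CC[V]^G)\ne0$ for all $1\le i\le r$.
\end{thm}

\begin{proof}
By Theorem \ref{vanishing}(i) and Proposition \ref{ktheory}(ii), it suffices to find $V$ with $e(V\git G)\ge r$. If $r=0$, take $V=0$.

Suppose first that $G$ is connected, simple and adjoint. For $r=1$, binary sextics will do by Proposition \ref{binary}. For $r\ge2$, the representation $Z^*$ of $W$ has an irreducible constituent by Lemma \ref{cycle}. By Lemma \ref{large}, this constituent occurs in some $V^\flat$, and Proposition \ref{criterion} applies.

If $G$ is connected and semisimple, its adjoint group is a product of simple groups. Take the direct sum of the representations just found for the factors. Its quotient is the product of their quotients, and the excess is additive by Proposition \ref{formal}(iv).

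In general, let $H=[G^\circ,G^\circ]$, and choose a representation $V'$ of $H$ and an integer $p$ with $H^{p,p+r}(V'\git H)\ne0$. Since $H$ is reductive, $G/H$ is affine (see \cite[Theorem 12.15]{Alper}). It therefore embeds as a closed orbit $Gv$ in a representation $V_1$ of $G$, with $G_v=H$. Choose a representation $V_2$ of $G$ whose restriction to $H$ contains $V'$, and put $V=V_1\oplus V_2$.

The normal space $N_v$ to the closed orbit of $(v,0)$ in $V$ contains $V'$ as a summand. Thus $V'\git H$ is a retract of $N_v\git H$, and the sheaf $\cH^{p+r}(\DB^p_{N_v\git H})$ is non-zero. Its support is closed and stable under scalars, so it contains the origin. By (L1), the sheaf $\cH^{p+r}(\DB^p_{V\git G})$ is non-zero as well. As $V\git G$ is affine, we conclude that $e(V\git G)\ge r$.
\end{proof}

\begin{thebibliography}{CHWW13}

\bibitem[AHR20]{AHR} J.~Alper, J.~Hall, and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. (2) \textbf{191} (2020), 675--738.

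\bibitem[Alp13]{Alper} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[BGLM21]{BGLM} L.~Braun, D.~Greb, K.~Langlois, and J.~Moraga, \emph{Reductive quotients of klt singularities}, arXiv:2111.02812.

\bibitem[Bou87]{Boutot} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[BPS26]{BPS} A.~Burke, M.~Popa, and W.~Shen, \emph{Negative $K$-theory, motivic cohomology, and Hodge theory}, arXiv:2607.12672.

\bibitem[CHSW08]{CHSW} G.~Corti\~nas, C.~Haesemeyer, M.~Schlichting, and C.~Weibel, \emph{Cyclic homology, cdh-cohomology and negative $K$-theory}, Ann. of Math. (2) \textbf{167} (2008), 549--573.

\bibitem[CHW08]{CHW} G.~Corti\~nas, C.~Haesemeyer, and C.~Weibel, \emph{$K$-regularity, cdh-fibrant Hochschild homology, and a conjecture of Vorst}, J. Amer. Math. Soc. \textbf{21} (2008), 547--561.

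\bibitem[CHWW09]{CHWWtoric} G.~Corti\~nas, C.~Haesemeyer, M.~Walker, and C.~Weibel, \emph{The $K$-theory of toric varieties}, Trans. Amer. Math. Soc. \textbf{361} (2009), 3325--3341.

\bibitem[CHWW10]{CHWWbass} \bysame, \emph{Bass' $NK$ groups and cdh-fibrant Hochschild homology}, Invent. Math. \textbf{181} (2010), 421--448.

\bibitem[CHWW13]{CHWWcones} \bysame, \emph{$K$-theory of cones of smooth varieties}, J. Algebraic Geom. \textbf{22} (2013), 13--34.

\bibitem[DB81]{DuBois} P.~Du~Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

\bibitem[DM20]{DM} B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. \textbf{221} (2020), 777--871.

\bibitem[ET22]{ET} B.~Everitt and P.~Turner, \emph{Deletion-restriction for sheaf homology of graded atomic lattices}, Adv. Math. \textbf{402} (2022).

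\bibitem[Fle88]{Flenner} H.~Flenner, \emph{Extendability of differential forms on non-isolated singularities}, Invent. Math. \textbf{94} (1988), 317--326.

\bibitem[Gub88]{Gub} J.~Gubeladze, \emph{The Anderson conjecture and a maximal class of monoids over which projective modules are free}, Mat. Sb. \textbf{135} (1988), 169--185.

\bibitem[HJ14]{HJ} A.~Huber and C.~J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. \textbf{1} (2014), 449--478.

\bibitem[HK17]{HK} M.~Hoyois and A.~Krishna, \emph{Vanishing theorems for the negative $K$-theory of stacks}, arXiv:1705.02295.

\bibitem[HR74]{HR} M.~Hochster and J.~Roberts, \emph{Rings of invariants of reductive groups acting on regular rings are Cohen--Macaulay}, Adv. Math. \textbf{13} (1974), 115--175.

\bibitem[Kin24]{Kinjo} T.~Kinjo, \emph{Decomposition theorem for good moduli morphisms}, preprint (2024).

\bibitem[Kov99]{Kovacs} S.~Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar and Steenbrink}, Compositio Math. \textbf{118} (1999), 123--133.

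\bibitem[KS21]{KS} S.~Kebekus and C.~Schnell, \emph{Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. \textbf{34} (2021), 315--368.

\bibitem[Lun73]{LunaSlice} D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire \textbf{33} (1973), 81--105.

\bibitem[Lun75]{LunaAdh} \bysame, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. \textbf{29} (1975), 231--238.

\bibitem[Lus74]{Lusztig} G.~Lusztig, \emph{The discrete series of $GL_n$ over a finite field}, Ann. of Math. Stud., vol.~81, Princeton Univ. Press, 1974.

\bibitem[PS18]{PS} N.~Pavic and E.~Shinder, \emph{$K$-theory and the singularity category of quotient singularities}, arXiv:1809.10919.

\bibitem[PS24]{PopaShen} M.~Popa and W.~Shen, \emph{Du Bois complexes of cones over singular varieties, local cohomological dimension, and $K$-groups}, arXiv:2406.03593.

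\bibitem[Qui71]{Quillen} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. (2) \textbf{94} (1971), 549--602.

\bibitem[Sai88]{SaitoHP} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sai90]{SaitoMHM} \bysame, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sai00]{SaitoMHC} \bysame, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. \textbf{316} (2000), 283--331.

\bibitem[She25]{Shen} W.~Shen, \emph{On higher Du Bois singularities and $K$-regularity}, arXiv:2504.12402.

\bibitem[SS26]{SS} M.~Satriano and W.~Shen, \emph{$K$-regularity for finite quotient singularities}, arXiv:2609.21043.

\bibitem[Tab16]{Tabuada} G.~Tabuada, \emph{Vanishing of the negative homotopy $K$-theory of quotient singularities}, arXiv:1608.08213.

\bibitem[Tel00]{Teleman} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. (2) \textbf{152} (2000), 1--43.

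\bibitem[Tot99]{TotaroChow} B.~Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math., vol.~67, Amer. Math. Soc., 1999, pp.~249--281.

\bibitem[Tot18]{TotaroHodge} \bysame, \emph{Hodge theory of classifying stacks}, Duke Math. J. \textbf{167} (2018), 1573--1621.

\end{thebibliography}

\end{document}
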